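\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Invariant metrics and constant Levi rank]
{A short proof of Fu's estimates for invariant metrics near boundaries of constant Levi rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu's estimates for the Bergman kernel and the Bergman and Kobayashi metrics near a pseudoconvex boundary of constant Levi rank are derived from an explicit holomorphic map that places a piece of the domain between two fixed balls.
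\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this note is to give a short proof of the following theorem of Fu \cite[Theorem~1.1]{Fu}.

\begin{theorem}[Fu]\label{th:main}
Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$. Suppose that in a neighborhood $V$ of $z^0\in b\Omega$ the boundary is smooth and has constant Levi rank $n-l-1$, where $0\le l\le n-1$. Write $\delta$ for the Euclidean distance to $b\Omega$, $L_\delta$ for its complex Hessian, and
\[
M(z,X)=\frac{|L_\delta(z,X)|}{\delta(z)}+\frac{|\langle\partial\delta(z),X\rangle|^2}{\delta(z)^2}.
\]
Then $z^0$ has a neighborhood $W\subset\subset V$ such that, for some $C>0$ and all $z\in W\cap\Omega$ and $X\in\C^n$, the Bergman kernel satisfies
\[
C^{-1}\delta(z)^{-(n-l+1)}\le K_\Omega(z,z)\le C\delta(z)^{-(n-l+1)},
\]
and the Bergman and Kobayashi metrics, either one denoted by $F_\Omega$, satisfy
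\[
C^{-1}\bigl(M(z,X)+|X|^2\bigr)\le F_\Omega(z,X)^2\le C\bigl(M(z,X)+|X|^2\bigr).
\]
\end{theorem}

The strongly pseudoconvex case $l=0$ goes back to H\"ormander \cite{Hormander}, Diederich \cite{Diederich}, and Graham \cite{Graham}. For general $l$, Fu puts the boundary in a normal form at each of its points and constructs bounded plurisubharmonic functions with large Hessians. He then applies a theorem of Catlin \cite[Theorem~6.1]{Catlin89} for the Bergman kernel and metric, and uses the Sibony metric for the Kobayashi metric. The same construction underlies Yoo's curvature bounds \cite{Yoo}. The work closest to ours is that of Nikolov and Thomas \cite{NT}, who treat $C^2$ boundaries. They prove the Levi-flat case $l=n-1$ by straightening a leaf and comparing the domain, from inside and outside, with products of a sector and a polydisc. They also obtain the kernel estimate for every $l$, using the Ohsawa--Takegoshi theorem, but not the two-sided metric estimates.

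We show that a direct comparison works for every $l$. Along a leaf of the Levi foliation the complex tangent hyperplane varies holomorphically. Straightening the leaf together with these hyperplanes gives a defining function $\rho$ with
\[
\bigl|\rho(\zeta)-\Re\zeta_1-|\zeta'|^2\bigr|\le\tfrac12\bigl(|\zeta_1|+|\zeta'|^2\bigr),
\]
where $\zeta'$ stands for the strongly pseudoconvex directions. This inequality is invariant under parabolic dilations, and a Cayley transform then places the dilated piece of the domain between two fixed balls. Plurisubharmonic functions with large Hessians, Catlin's theorem, and the Sibony metric are not needed, and the Levi form is diagonalized only at $z^0$. Beyond elementary facts, we use only the Frobenius theorem and H\"ormander's $L^2$ theorem. The latter serves solely for the usual localization of the Bergman kernel and metric, which \cite{Fu} and \cite{NT} also require.

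The individual tools are known. The dilations are those of Pinchuk's scaling method \cite{Pinchuk}. Comparison with two balls is the uniform squeezing idea of Liu--Sun--Yau \cite{LSY} and Yeung \cite{Yeung}, which Kim and Zhang \cite{KZ} combined with scaling for convex domains. Coordinates adapted to a complex manifold in a pseudoconvex boundary appear in Catlin \cite{Catlin80} and Bedford--Forn\ae ss \cite{BF}, and Proposition~\ref{prop:rho} below is a weak substitute for the normal form in \cite[Proposition~3.2]{Fu}.

Section~\ref{sec:prelim} contains the comparison with balls, and Section~\ref{sec:foliation} the choice of coordinates. The map is written down in Section~\ref{sec:map}, and the estimates are read off in Section~\ref{sec:proof}.

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with $C$ independent of the points, vectors and functions that vary, and $a\approx b$ if $a\lesssim b\lesssim a$. The Euclidean ball is $B(z,c)$, the standard basis of $\C^n$ is $e_1,\dots,e_n$, and
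\[
u_j=\frac{\partial u}{\partial z_j},\qquad
\langle\partial u,X\rangle=\sum_j u_jX_j,\qquad
L_u(z;X,Y)=\sum_{j,k}\frac{\partial^2u(z)}{\partial z_j\partial\bar z_k}X_j\overline Y_k,
\]
with $L_u(z,X)=L_u(z;X,X)$.

\section{Preliminaries}\label{sec:prelim}

Let $D\subset\C^n$ be a bounded open set, not necessarily connected, and let $z\in D$. With $f$ ranging over the holomorphic functions on $D$ of $L^2$ norm at most $1$, put
\[
K_D(z,z)=\sup|f(z)|^2,\qquad
I_D(z,X)=\sup\bigl\{|\langle\partial f(z),X\rangle|^2;\ f(z)=0\bigr\}.
\]
The Bergman metric is $F^B_D=(I_D/K_D)^{1/2}$. The Kobayashi metric $F^K_D(z,X)$ is the infimum of $1/\lambda$ over all $\lambda>0$ for which some holomorphic map $h$ from the unit disc $\D$ to $D$ has $h(0)=z$ and $h'(0)=\lambda X$.

Each of $K_D$, $I_D$, $F^K_D$ decreases when $D$ is enlarged. If $\Phi\colon D\to G$ is biholomorphic, $\Phi(z)=0$, and $A=d\Phi(z)$ is the complex Jacobian matrix, then
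\begin{equation}\label{eq:transform}
\begin{gathered}
K_D(z,z)=|\det A|^2K_G(0,0),\qquad I_D(z,X)=|\det A|^2I_G(0,AX),\\
F^K_D(z,X)=F^K_G(0,AX).
\end{gathered}
\end{equation}
The next proposition combines these facts with the standard localization argument (see \cite{DFH,Ohsawa}), which we include for completeness.

\begin{proposition}\label{prop:balls}
Let $\Omega\subset\subset\C^n$ be pseudoconvex, $z\in\Omega$, and $0<c<1$. Let $\Phi\colon D\to\C^n$ be an injective holomorphic map on an open set $D$, with
\begin{equation}\label{eq:balls}
\Omega\cap B(z,c)\subset D\subset\Omega,\qquad \Phi(z)=0,\qquad B(0,c)\subset\Phi(D)\subset B(0,1/c).
\end{equation}
Then, with constants depending only on $\Omega$ and $c$,
\[
K_\Omega(z,z)\approx|\det d\Phi(z)|^2,\qquad
F^B_\Omega(z,X)\approx F^K_\Omega(z,X)\approx|d\Phi(z)X|.
\]
\end{proposition}

\begin{proof}
Comparing $G=\Phi(D)$ with the two balls gives $K_G(0,0)\approx1$, $I_G(0,Y)\approx|Y|^2$, and $F^K_G(0,Y)\approx|Y|$. By \eqref{eq:transform} and monotonicity, it remains to show that $F^K_D\lesssim F^K_\Omega$, $K_D\lesssim K_\Omega$, and $I_D\lesssim I_\Omega$ at $z$.

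Let $R=1+\operatorname{diam}\Omega$. If $h\colon\D\to\Omega$ is holomorphic and $h(0)=z$, then $|h(\tau)-z|\le R|\tau|$ by the Schwarz lemma. So $\tau\mapsto h(c\tau/R)$ maps $\D$ into $D$, and $F^K_D\le(R/c)F^K_\Omega$ at $z$.

H\"ormander's theorem \cite[Theorem~2.2.3]{Hormander} says that, for a plurisubharmonic $\varphi$ and a $\dbar$-closed $(0,1)$-form $\alpha\in L^2(\Omega,e^{-\varphi})$, the equation $\dbar u=\alpha$ has a solution with $\int_\Omega|u|^2e^{-\varphi}\le eR^2\int_\Omega|\alpha|^2e^{-\varphi}$. Let $f\in L^2(D)$ be holomorphic. Take a cut-off function $\chi$ with compact support in $B(z,c)$, equal to $1$ on $B(z,c/2)$, with $|\dbar\chi|\lesssim1$. Use $\alpha=f\dbar\chi$, extended by zero, and $\varphi=(2n+2)\log|\cdot-z|$. Then
\[
\int_\Omega|u|^2\lesssim\int_\Omega|u|^2e^{-\varphi}\lesssim\int_D|f|^2.
\]
Near $z$ the function $u$ is holomorphic, and finiteness of the middle integral forces $u(z)=0$ and $du(z)=0$. Thus $\chi f-u$ is holomorphic on $\Omega$, has the same value and differential at $z$ as $f$, and has norm $\lesssim\|f\|_{L^2(D)}$. This gives the other two inequalities.
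\end{proof}

\section{Coordinates along the Levi foliation}\label{sec:foliation}

From now on $\Omega$ is as in Theorem~\ref{th:main}. Let $r$ be the signed distance to $b\Omega$. It is a smooth defining function near $z^0$, equal to $-\delta$ in $\Omega$. For $p\in b\Omega$ near $z^0$, let $H_p=\ker\partial r(p)$ be the complex tangent space, and let
\[
\Null_p=\{X\in H_p;\ L_r(p;X,Y)=0\text{ for all }Y\in H_p\}.
\]
By hypothesis $\dim_\C\Null_p=l$. We split the coordinates as $z=(z_1,z',z'')\in\C\times\C^{n-l-1}\times\C^l$, where either of the last two blocks may be absent.

We may assume that $z^0=0$ and
\begin{equation}\label{eq:normal}
\begin{gathered}
\Null_0=\{z_1=0,\ z'=0\},\qquad r(z)=\Re z_1+O(|z|^2),\\
r(0,z',0)=|z'|^2+O(|z'|^3).
\end{gathered}
\end{equation}
Indeed, since the Levi form is positive semidefinite, an affine change of coordinates achieves this up to a term $\Re Q(z')$ in the last formula, with $Q$ a holomorphic quadratic form. Taking $z_1+Q(z')$ as the new first coordinate removes that term. The whole change is an automorphism of $\C^n$ with constant Jacobian determinant, and we carry $r$ and $\delta$ along as functions. Then $F_\Omega$ and $M$ are preserved, while $K_\Omega$ and $|X|$ are replaced by comparable quantities. So it suffices to prove the estimates in the new coordinates.

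Near $0$ the vectors $T_j=e_j-(r_j/r_1)e_1$, $2\le j\le n$, form a basis of $H$. The following lemma gives the classical Levi foliation \cite{Sommer,Freeman} and says that this basis is holomorphic along its leaves.

\begin{lemma}\label{lem:leaf}
There is a smooth map $(p,w)\mapsto\gamma_p(w)\in b\Omega$, defined near $(0,0)$ in $b\Omega\times\C^l$, such that $\gamma_p(0)=p$, $\gamma_p(w)''=p''+w$, and $\gamma_p$ and all $T_j\circ\gamma_p$ are holomorphic in $w$.
\end{lemma}

\begin{proof}
As the rank is constant, we can regard $\Null\subset H$ as smooth real subbundles of the tangent bundle of $b\Omega$. On $b\Omega$ the form $\theta=i\partial r$ is real and has kernel $H$. For sections $X,Y$ of $H$,
\[
\theta([X,Y])=-d\theta(X,Y)=-2\Im L_r(\,\cdot\,;X,Y).
\]
Since $iH=H$, a section $X$ of $H$ lies in $\Null$ exactly when $[X,\cdot\,]$ maps sections of $H$ to sections of $H$. By the Jacobi identity such fields are closed under brackets. The Frobenius theorem therefore gives a submersion $\sigma$, from a neighborhood of $0$ in $b\Omega$ to $\R^{2n-2l-1}$, with $\ker d\sigma=\Null$.

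By \eqref{eq:normal}, $(\sigma,z'')$ is a chart of $b\Omega$ at $0$. Let $\gamma_p(w)$ be the point with coordinates $(\sigma(p),p''+w)$. The differential of $\gamma_p$ is the inverse of the complex linear projection $\Null_{\gamma_p(w)}\to\C^l$. Hence $\gamma_p$ is holomorphic and $\partial\gamma_p/\partial w_k\in\Null$. By the chain rule,
\[
\frac{\partial}{\partial\bar w_k}\Bigl(\frac{r_j}{r_1}\circ\gamma_p\Bigr)
=\frac1{r_1(\gamma_p)}\,L_r\Bigl(\gamma_p;\,T_j,\frac{\partial\gamma_p}{\partial w_k}\Bigr)=0.\qedhere
\]
\end{proof}

Our coordinates centered at $p$ are given by the holomorphic map
\begin{equation}\label{eq:psi}
\Psi_p(\zeta)=\gamma_p(\zeta'')+\zeta_1e_1+\sum_{j=2}^{n-l}\zeta_j\,T_j(\gamma_p(\zeta'')).
\end{equation}
This map is triangular: it adds $p''$ to $\zeta''$, a function of $\zeta''$ to $\zeta'$, and a function of $(\zeta',\zeta'')$ to $\zeta_1$. So $\Psi_p$ is injective, $\det d\Psi_p=1$, and $\Psi_p$ and $\Psi_p^{-1}$ are defined and smooth near the origin, jointly in $p$ and their argument. Put $\rho_p=r\circ\Psi_p$.

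\begin{proposition}\label{prop:rho}
If $\eps>0$ is small enough, then for $p\in b\Omega$ and $\zeta\in\C^n$ with $|p|,|\zeta|\le\eps$,
\begin{equation}\label{eq:rho}
\bigl|\rho_p(\zeta)-\Re\zeta_1-|\zeta'|^2\bigr|\le\tfrac12\bigl(|\zeta_1|+|\zeta'|^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $E_p(\zeta)=\rho_p(\zeta)-\Re\zeta_1-|\zeta'|^2$. We have $\Psi_0(\zeta_1,\zeta',0)=(\zeta_1,\zeta',0)$. So by \eqref{eq:normal}, the real gradient of $E_p$ in $\zeta_1$ and the real Hessian of $E_p$ in $\zeta'$ vanish at $(p,\zeta)=(0,0)$. For small $\eps$, both have norm at most $1/2$ when $|p|,|\zeta|\le\eps$. Moreover, $E_p$ and its gradient in $\zeta'$ vanish at every point $(0,0,\zeta'')$, because $\gamma_p$ lies in $b\Omega$ and the $T_j$ are complex tangent vectors. Taylor's formula now yields
\[
|E_p(\zeta)-E_p(0,\zeta',\zeta'')|\le\tfrac12|\zeta_1|,\qquad
|E_p(0,\zeta',\zeta'')|\le\tfrac14|\zeta'|^2.\qedhere
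\]
\end{proof}

We fix such an $\eps<1$. We take it so small that, for $|p|,|\zeta|\le\eps$, the derivatives of $\Psi_p$ and $\rho_p$ up to order three are uniformly bounded, and $\Psi_p(\zeta)\in\Omega$ if and only if $\rho_p(\zeta)<0$.

\section{Construction of bounded holomorphic embeddings}\label{sec:map}

By \eqref{eq:normal} and the implicit function theorem, each $z\in\Omega$ near $0$ can be written as
\[
z=p-te_1=\Psi_p(-te_1),\qquad p\in b\Omega,\quad t>0,
\]
where $p\to0$ and $t\to0$ as $z\to0$. Inequality \eqref{eq:rho} at $\zeta=-te_1$ shows that $\delta(z)\approx t$. Define the dilation and the Cayley transform
\[
S_t\zeta=\Bigl(\frac{\zeta_1}{t},\frac{\zeta'}{\sqrt t},\zeta''\Bigr),\qquad
\Gamma(\xi)=\Bigl(\frac{1+\xi_1}{1-\xi_1},\frac{\xi'}{1-\xi_1},\frac{\xi''}{2}\Bigr).
\]
The map $\Gamma$ is holomorphic and injective on $\{\xi_1\ne1\}$, with $\Gamma(-e_1)=0$ and $d\Gamma(-e_1)=\frac12\operatorname{Id}$.

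\begin{proposition}\label{prop:map}
There is $c\in(0,1)$ such that, for all $z\in\Omega$ sufficiently close to $0$, the map $\Phi=\Gamma\circ S_t\circ\Psi_p^{-1}$ is holomorphic and injective on $D=\Omega\cap\Psi_p(B(0,\eps))$ and satisfies \eqref{eq:balls}.
\end{proposition}

\begin{proof}
By the joint continuity of $\Psi_p^{-1}$, the set $\Psi_p(B(0,\eps))$ contains a fixed ball about $0$ for all small $p$. This gives the first condition in \eqref{eq:balls}. Let
\[
G=S_t\Psi_p^{-1}(D)=\{S_t\zeta;\ |\zeta|<\eps,\ \rho_p(\zeta)<0\}.
\]
We claim that for $|p|\le\eps$ and $t<\eps/2$,
\begin{equation}\label{eq:sandwich}
B(-e_1,\eps/4)\subset G\subset G^*:=\bigl\{\xi;\ 1+|\xi'|^2<3|1-\xi_1|,\ |\xi''|<1\bigr\}.
\end{equation}
In terms of $\xi=S_t\zeta$, inequality \eqref{eq:rho} reads
\[
\Re\xi_1-\tfrac12|\xi_1|+\tfrac12|\xi'|^2\le\frac{\rho_p(\zeta)}{t}\le\Re\xi_1+\tfrac12|\xi_1|+\tfrac32|\xi'|^2.
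\]
If $|\xi+e_1|<\eps/4$, then $|\zeta|<t+\eps/4<\eps$ and the right side is less than $-\frac34+\frac58+\frac3{32}<0$, so $\xi\in G$. If $\xi\in G$, then $|\xi''|<1$ and the left side is negative, so
\[
1+|\xi'|^2<(|\xi_1|-1)+2\Re(1-\xi_1)\le3|1-\xi_1|.
\]
This proves \eqref{eq:sandwich}.

On $G^*$ we have $|1-\xi_1|>\frac13$ and $|1-\xi_1|>\frac23|\xi'|$, so $\Gamma$ is defined and bounded there. Hence $\Phi$ is holomorphic and injective on $D$, and $\Phi(z)=\Gamma(-e_1)=0$. Its image contains the neighborhood $\Gamma(B(-e_1,\eps/4))$ of $0$ and lies in the bounded set $\Gamma(G^*)$. Neither set depends on $z$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $W\subset\subset V$ be a sufficiently small neighborhood of $0$, and let $z=p-te_1\in W\cap\Omega$. Write $X=d\Psi_p(-te_1)Y$. Since $d\Psi_p$ is uniformly bounded and has determinant $1$, we have $|X|\approx|Y|$. The map of Proposition~\ref{prop:map} satisfies $d\Phi(z)X=\frac12S_tY$ and $|\det d\Phi(z)|^2=4^{-n}t^{-(n-l+1)}$. So Proposition~\ref{prop:balls} gives
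\[
K_\Omega(z,z)\approx t^{-(n-l+1)}\approx\delta(z)^{-(n-l+1)}
\]
and, for both metrics,
\begin{equation}\label{eq:F}
F_\Omega(z,X)^2\approx|S_tY|^2\approx\frac{|Y'|^2}{t}+N,
\qquad\text{where } N=\frac{|Y_1|^2}{t^2}+|Y|^2.
\end{equation}

It remains to compare this with $M(z,X)+|X|^2$. Write $\rho=\rho_p$. Since $\Psi_p$ is holomorphic and $\delta(z)\approx t$,
\[
M(z,X)\approx\frac{|L_\rho(-te_1,Y)|}{t}+\frac{|\langle\partial\rho(-te_1),Y\rangle|^2}{t^2}.
\]
On the hyperplane $\zeta_1=0$, inequality \eqref{eq:rho} says that $\frac12|\zeta'|^2\le\rho\le\frac32|\zeta'|^2$. Consequently $\partial\rho(0)=r_1(p)\,d\zeta_1$, where $r_1(p)$ is close to $r_1(0)=\frac12$, and the number $q=L_\rho(0,(0,Y',Y''))$ lies between $\frac12|Y'|^2$ and $\frac32|Y'|^2$. The first and second derivatives of $\rho$ change by $O(t)$ between $0$ and $-te_1$. Therefore
\begin{align*}
\frac{\langle\partial\rho(-te_1),Y\rangle}{t}&=r_1(p)\frac{Y_1}{t}+O(|Y|),\\
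\frac{L_\rho(-te_1,Y)}{t}&=\frac qt+O\Bigl(\frac{|Y_1||Y|}{t}+|Y|^2\Bigr)=\frac qt+O(N).
\end{align*}
Using these two relations in turn, we obtain
\[
M(z,X)+|X|^2\approx\frac{|L_\rho(-te_1,Y)|}{t}+N\approx\frac qt+N\approx\frac{|Y'|^2}{t}+N.
\]
Together with \eqref{eq:F}, this proves Theorem~\ref{th:main}. \qed

\begin{remark}
Pseudoconvexity away from $z^0$ was used only in H\"ormander's theorem. The estimate for the Kobayashi metric thus holds on any bounded domain whose boundary near $z^0$ is smooth, Levi pseudoconvex, and of constant Levi rank. In the Levi-flat case this was shown in \cite[Theorem~1]{NT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} E.~Bedford and J.~E.~Forn\ae ss, \emph{Complex manifolds in pseudoconvex boundaries}, Duke Math. J. \textbf{48} (1981), 279--288.

\bibitem{Catlin80} D.~Catlin, \emph{Boundary behavior of holomorphic functions on pseudoconvex domains}, J. Differential Geom. \textbf{15} (1980), 605--625.

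\bibitem{Catlin89} D.~Catlin, \emph{Estimates of invariant metrics on pseudoconvex domains of dimension two}, Math. Z. \textbf{200} (1989), 429--466.

\bibitem{Diederich} K.~Diederich, \emph{Das Randverhalten der Bergmanschen Kernfunktion und Metrik in streng pseudo-konvexen Gebieten}, Math. Ann. \textbf{187} (1970), 9--36.

\bibitem{DFH} K.~Diederich, J.~E.~Forn\ae ss, and G.~Herbort, \emph{Boundary behavior of the Bergman metric}, Proc. Sympos. Pure Math. \textbf{41} (1984), 59--67.

\bibitem{Freeman} M.~Freeman, \emph{Local complex foliation of real submanifolds}, Math. Ann. \textbf{209} (1974), 1--30.

\bibitem{Fu} S.~Fu, \emph{Estimates of invariant metrics on pseudoconvex domains near boundaries with constant Levi ranks}, arXiv:1203.1872.

\bibitem{Graham} I.~Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\C^n$ with smooth boundary}, Trans. Amer. Math. Soc. \textbf{207} (1975), 219--240.

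\bibitem{Hormander} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{KZ} K.-T.~Kim and L.~Zhang, \emph{On the uniform squeezing property and the squeezing function}, arXiv:1306.2390.

\bibitem{LSY} K.~Liu, X.~Sun, and S.-T.~Yau, \emph{Canonical metrics on the moduli space of Riemann surfaces I}, J. Differential Geom. \textbf{68} (2004), 571--637.

\bibitem{NT} N.~Nikolov and P.~J.~Thomas, \emph{A characterization of domains in $\C^n$ with locally Levi-flat boundaries}, arXiv:1111.3024.

\bibitem{Ohsawa} T.~Ohsawa, \emph{Boundary behavior of the Bergman kernel function on pseudoconvex domains}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 897--902.

\bibitem{Pinchuk} S.~Pinchuk, \emph{The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{52}, Part~1 (1991), 151--161.

\bibitem{Sommer} F.~Sommer, \emph{Komplex-analytische Bl\"atterung reeller Hyperfl\"achen im $\C^n$}, Math. Ann. \textbf{137} (1959), 392--411.

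\bibitem{Yeung} S.-K.~Yeung, \emph{Geometry of domains with the uniform squeezing property}, Adv. Math. \textbf{221} (2009), 547--569.

\bibitem{Yoo} S.~Yoo, \emph{Asymptotic boundary behavior of the Bergman curvatures of a pseudoconvex domain}, arXiv:1611.01896.

\end{thebibliography}

\end{document}
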